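\documentclass[11pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb}

\providecommand{\CC}{{\mathbb{C}}}
\providecommand{\RR}{{\mathbb{R}}}
\providecommand{\ZZ}{{\mathbb{Z}}}
\providecommand{\QED}{{\hfill{} $\Box$}\vskip 6pt}
\providecommand{\BB}{{\cal B}}
\providecommand{\calC}{{\cal C}}
\providecommand{\KK}{{\cal K}}
\providecommand{\calS}{{\cal S}}
\providecommand{\PSI}{{\overline{\Psi}}}
\providecommand{\VMO}{{\rm VMO}}
\providecommand{\osc}{{\rm osc}}
\providecommand{\Lip}{{\rm Lip}\,}
\providecommand{\Op}{{\rm Op}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{The Atiyah-Singer Index Formula for Subelliptic Operators on Rough Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\Large \bf Abstract}\end{center}

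\noindent
We remove the smoothness hypotheses from van Erp's index theorem for the Heisenberg calculus. The contact form only has to be continuous, with bounded exterior derivative. The Levi form and the model operators may both be discontinuous, as long as they have vanishing mean oscillation. In this generality an operator is Fredholm exactly when its model operators are uniformly invertible, and its index is given by van Erp's formula for the averaged symbol. The result extends to systems, and to second order operators in divergence form.

Vanishing mean oscillation cannot be weakened to boundedness, either for the Levi form or for the coefficients. In particular, the theorem holds for every $C^1$ contact form, but not for every Lipschitz one.

\section{Introduction}

Let $M$ be a closed manifold with a smooth contact form $\theta$, and let $H=\ker\theta$. An operator $P$ in the Heisenberg calculus has, at each point $m$, a model operator $P_m$ on a Heisenberg group. For a scalar operator with invertible model operators, van Erp [Er] proved that
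\[ {\rm Index}\,P=\lim_{N\to\infty}\int_M {\rm Ch}([a(P),V^N])\wedge{\rm Td}(M), \qquad a(P)_m=\pi_m(P_m)\pi_m(P_m^{op})^{-1}. \]
Here $\pi_m$ is the Bargmann-Fock representation and $V^N=\bigoplus_{j\le N}{\rm Sym}^jH^{1,0}$.

This theorem has since been generalized in several ways. Baum and van Erp [BE] computed the $K$-homology class of a system. Gorokhovsky and van Erp found local and equivariant formulas [GE1], [GE2]. Goffeng and Kuzmin [GK], Kasparov [Ka] and Mohsen [Mo] treated much more general geometries. As far as we know, all of this work concerns smooth geometric structures, and coefficients that are at least continuous.

The right hand side of the formula needs far less. It depends only on the homotopy class of the Levi form $\omega=d\theta|_H$ together with the family $\{P_m\}$, and by the work of Brezis and Nirenberg [BN] a map of vanishing mean oscillation (VMO) already has a homotopy class. We prove that the index theorem holds at this level of regularity. Our assumptions are that
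\begin{itemize}
\item $\theta$ is continuous, and its distributional derivative $d\theta$ is bounded;
\item $\omega$ has a bounded inverse;
\item $\omega$ and the model operators are in VMO for the parabolic balls of $\theta$.
\end{itemize}
Examples are all $C^1$ contact forms, and therefore all boundaries of $C^2$ strictly pseudoconvex domains. So are their pull-backs by $C^1$ diffeomorphisms, and the circle bundles that prequantize continuous symplectic forms. In general $H$ is not even H\"older continuous. The precise statements are Theorem \ref{thm:main}, for operators of order zero, and Theorem \ref{thm:div}, for second order operators.

One would like to go on to bounded measurable data, as in Teleman's index theorem on Lipschitz manifolds [Te]. We show that this statement is false. There is a Lipschitz contact form on a $3$-manifold, and a sub-Laplacian with constant coefficients and invertible model operators, that is not Fredholm.

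\vskip 6pt

The smooth index theorem is an ingredient of our proof, but the rough case is not a norm limit of it. Smoothing $\theta$ changes $H$, and two different hyperplane bundles have inequivalent Sobolev norms however close they are. In the smooth category this is repaired by the theorems of Darboux and Gray. These are not available here, since the relevant vector fields need not have flows. We replace Darboux coordinates by the integral of $\theta$ along short geodesics, and we read off the symbol of an operator from its blow-ups. We do this uniformly along a path from $\theta$ to a smooth contact form. The resulting path of operators is only strongly continuous, but it is Fredholm as an operator on a Hilbert module, and this is enough.

Several of the tools are borrowed. The kernels we use are modelled on those of Folland and Stein [FS]. Detecting compactness by blow-ups is a version of the method of limit operators [RRS], and of the treatment of `ghost' operators in [Ro]. For earlier work at low regularity we mention the VMO Toeplitz index on the circle in [BN], the estimates of Bramanti and Brandolini [BB] for smooth H\"ormander vector fields with VMO coefficients, the Fredholm theory of nonsmooth pseudodifferential operators on $\RR^n$ in [AP], the Szeg\"o projection on $C^2$ domains [LS], and the ball-box theorem for continuous hyperplane bundles [Tu].

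\vskip 6pt

Sections \ref{section:two} and \ref{section:three} set up the geometry and the calculus, and section \ref{section:four} establishes the short exact sequence. The main results, with examples and counterexamples, are in section \ref{section:main}. They are proved in the last two sections.

\section{Rough contact forms and osculating groups}\label{section:two}

Let $M$ be a closed smooth Riemannian manifold of dimension $2n+1$, with distance $|m-m'|$ and measure $dm$. Put $Q=2n+2$. Let $\theta$ be a continuous real $1$-form without zeros, with $d\theta\in L^\infty$, and let $H=\ker\theta$. We write $\nabla u=du|_H$. Unmarked norms are $L^2$ norms or operator norms.

For nearby points, let $t(m,m')$ be the integral of $\theta$ along the geodesic from $m'$ to $m$. Stokes' theorem, applied to smoothings of $\theta$, gives
\begin{equation}\label{stokes}
|t(a,c)-t(a,b)-t(b,c)|\le C|a-b|\,|b-c|.
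\end{equation}
It follows that for a large constant $C_0$ the function
\[ d(m,m')=\max\{C_0|m-m'|,\ |t(m,m')|^{1/2}\}, \]
truncated at a small constant, is a metric. All balls $B(m,r)$ refer to this metric.

By a {\em chart} we mean a small open set $U$ with smooth coordinates $(x,z)\in\RR^{2n}\times\RR$, in which $\mu=|\theta\wedge dx_1\wedge\cdots\wedge dx_{2n}|$ is bounded away from zero. In a chart we put
\[ \Theta(m,m')=(x(m)-x(m'),\ t(m,m'))=-\Theta(m',m). \]
By (\ref{stokes}), $t(\cdot,m')$ is Lipschitz in the Riemannian sense, with differential $\theta+O(|m-m'|)$. Near $m'$ the map $\Theta(\cdot,m')$ is thus a small Lipschitz perturbation of a linear isomorphism, and
\begin{equation}\label{jacobian}
\Theta(\cdot,m')^*(dx\,dt)=(1+O(|m-m'|))\,\mu .
\end{equation}
In particular, the volume of $B(m,r)$ is comparable to $r^Q$.

A {\em cutoff} is a function $\psi$ that is Lipschitz in the Riemannian sense. We let $\Lip\psi$ be the sum of $\|\nabla\psi\|_\infty$ and the Lipschitz constant of $\psi$ for $d$. Fix a smooth $\chi\ge 0$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. The functions $\chi(d(m,\cdot)/r)$ are cutoffs with ${\rm Lip}\le C/r$, and they give partitions of unity at every scale.

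Let $u^r(m)$ be the average of $u$ with weight $\chi(d(m,\cdot)/r)$. Let $|u|_{m,r}$ be the root mean square of $u$ on $B(m,r)$, and put
\[ \osc(u;m,r)=\min_{c\in\CC}|u-c|_{m,r},\qquad \Omega_r(u)^2=r^{-Q}\iint_{d(m,m')<r}|u(m)-u(m')|^2 . \]
Fubini's theorem gives $\|\,|u|_{\cdot,r}\|\le C\|u\|$, as well as
\begin{equation}\label{fubini}
\|u-u^r\|+\|\osc(u;\cdot,r)\|\le C\Omega_r(u),\qquad \Omega_r(u)\le C\|\osc(u;\cdot,2r)\| .
\end{equation}
We denote by $\VMO$ the $C^*$-algebra of {\em bounded} functions $b$ such that $\osc(b;m,r)\to0$ as $r\to 0$, uniformly in $m$. It contains $C(M)$. Sections of a continuous vector bundle are treated, and averaged, by realizing the bundle as a summand of a trivial one.

\begin{definition}
A form $\theta$ as above is a rough contact form if its Levi form $\omega=d\theta|_H$ is in $\VMO$ and has an essentially bounded inverse.
\end{definition}

For a symplectic form $\omega$ on $H_m$, let $G(H_m,\omega)$ be the group $H_m\oplus\RR$ with product
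\[ (v,t)(v',t')=(v+v',\ t+t'+\tfrac12\omega(v,v')). \]
The osculating groups $G_m=G(H_m,\omega_m)$ are defined for almost every $m$.

Until the end of section \ref{section:four} we work with an {\em admissible family} $\theta_s$, where $s$ runs over a compact interval $I$, possibly a point. This means that $\theta_s(m)$ is continuous in $(s,m)$ and has no zeros, that $d\theta_s$ and $\omega_s^{-1}$ are uniformly bounded, and that $\omega_s$ is a VMO family. A {\em VMO family} is a uniformly bounded family $b_s$, continuous in $s$ with values in $L^2$, such that $\osc(b_s;m,r)\to0$ uniformly in $(s,m)$, where the balls are those of $\theta_s$. All constants are uniform in $s$, and we usually drop $s$ from the notation.

The next lemma takes the place of Darboux's theorem.

\begin{lemma}\label{lemma:blowup}
Let $s_k\in I$, $m_k\in M$ and $r_k\to0$. After passing to a subsequence, $(s_k,m_k)$ converges to a point $(s,m)$, the averages $\omega^{r_k}(m_k)$ converge to a symplectic form $\omega_\infty$ on $H_m$, and there are $C^1$ embeddings $\Phi_k$ of open sets exhausting $G=G(H_m,\omega_\infty)$ into $M$, with $\Phi_k(0)=m_k$, such that locally uniformly
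\begin{align*}
r_k^{-1}\Phi_k^*dh&\to dh|_{H_m} \qquad (h\in C^\infty(M)),\\
r_k^{-2}\Phi_k^*\theta&\to dt+\tfrac12\omega_\infty(v,dv),\\
r_k^{-2}\,t(\Phi_kg,\Phi_kg')&\to \text{the $t$-component of } gg'^{-1}.
\end{align*}
For each $K$, the balls $B(m_k,Kr_k)$ eventually lie in the images of a fixed compact set.
\end{lemma}
{\bf Proof.}
The limit of the averages lies in the closure of the essential range of the Levi forms, so it is nondegenerate. Take coordinates near $m$ with values in $H_m\oplus\RR$, such that $\theta_s=dz$ at $m$. Center them at $m_k$, divide them by $r_k$, and call the result $y=(v,z)$. By a diagonal argument it is enough to work on a fixed large ball $|y|<R$.

In these coordinates $r_k^{-1}\theta\to dz$ uniformly, and the closed forms $F_k=r_k^{-2}d\theta$ are uniformly bounded. A closed $L^p$ form on a ball, $1<p<\infty$, has a primitive whose $W^{1,p}$ norm is controlled by the $L^p$ norm of the form [IL]. So $F_k=d\beta_k$, where the $\beta_k$ are bounded in $C^{1/2}$, and we may assume that $\beta_k\to\beta$ uniformly. The continuous form $r_k^{-1}\theta-r_k\beta_k$ is closed. It equals $d\tau_k$, where $\tau_k(0)=0$ and $\tau_k\to z$ in $C^1$.

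Let $\Phi_k$ be the inverse of the coordinate system $(v,t)=(v,\tau_k/r_k)$. On bounded sets of $(v,t)$ we have $y\to(v,0)$ in $C^1$, which is the first limit. Moreover
\[ r_k^{-2}\theta=dt+\beta_k\to dt+\beta|_{H_m}. \]
Rescaled geodesics converge to straight segments, so $r_k^{-2}t(\Phi_kg,\Phi_kg')$ converges to $t-t'+\int_{v'}^v\beta$. Since $\beta_k$ is bounded, the identity $r_k^{-2}\theta=dt+\beta_k$ also shows that bounded sets of $(v,t)$ correspond to balls of radius $O(r_k)$, in both directions.

On such sets $r_k^{-2}\Phi_k^*d\theta$ differs from the Levi form by $o(1)$. By the VMO condition it converges to $\omega_\infty$ in $L^2_{loc}$. Hence $d(\beta|_{H_m})=\omega_\infty$, that is, $\beta|_{H_m}=\frac12\omega_\infty(v,dv)+df$ for a $C^1$ function $f(v)$. Replacing $\beta_k$ by $\beta_k-df$ gives the remaining two limits.
\QED

We call such a sequence a {\em blow-up}. Along it, $r_k^{-1}d$ converges locally uniformly to a homogeneous metric on $G$, and $r_k^{-Q}dm$ converges to a Haar measure. Let $V_k\colon L^2(G)\to L^2(M)$ be the partial isometry induced by $\Phi_k$. A family of operators $A=(A_s)$ has {\em limit} $A_\infty$ along the blow-up if, for every $u\in L^2(G)$,
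\[ \|(A_{s_k}V_k-V_kA_\infty)u\|+\|(A_{s_k}^*V_k-V_kA_\infty^*)u\|\to0 . \]
Limits respect sums, products and adjoints, and $\|A_\infty\|\le\|A\|=\sup_s\|A_s\|$.

We also note a compactness criterion. A bounded subset of $L^2(M)$ is precompact if $\Omega_r\to0$ uniformly on it, even when each function is measured with its own $\theta_s$. Indeed, the averages $u^r$ are equicontinuous for fixed $r$, and (\ref{fubini}) applies. The same holds along a blow-up, for functions supported in $B(m_k,Kr_k)$ and with $r$ measured in units of $r_k$.

\section{The Heisenberg calculus}\label{section:three}

We use Christ's dyadic cubes ([Ch], Theorem 11). They form nested partitions of $M$, up to null sets, indexed by $j\ge0$. A cube of generation $j$ has diameter at most $C2^{-j}$ and contains a ball of radius $2^{-j}/C$. The part of it within distance $\varepsilon2^{-j}$ of its complement has relative measure at most $C\varepsilon^{2\eta}$. The constants $C,\eta>0$ depend only on the volume bounds for balls. We choose cubes for each $s$ separately.

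Let $E_j$ be the conditional expectation on generation $j$. Put $E_{-1}=0$, $D_j=E_j-E_{j-1}$ and $U_\tau=\sum e^{ij\tau}D_j$. The properties of the cubes give
\begin{equation}\label{haar}
\|u-E_ju\|\le C\Omega_{C2^{-j}}(u),\quad \Omega_r(E_ju)\le C(2^jr)^\eta\|u\|,\quad \|[\psi,E_j]\|\le C2^{-j}\Lip\psi .
\end{equation}
For a continuous function $w>0$ on $I\times M$ we define $E_j^wu=E_j(wu)/E_jw$, and correspondingly $D_j^w$ and $U^w_\tau$. These also satisfy (\ref{haar}), and $\|E_j^w-E_j\|\to0$.

Let $\BB$ be the set of bounded families $A$ of operators on $L^2(M)$, $\ast$-strongly continuous in $s$, with the following two properties.
\begin{itemize}
\item[(a)] The map $\tau\mapsto U_\tau AU_{-\tau}$ is norm continuous, uniformly in $s$.
\item[(b)] We have $\|[\psi_k,A]D_{j_k}\|+\|D_{j_k}[\psi_k,A]\|\to0$ along any sequence $s_k$, whenever $j_k\to\infty$ and the $\psi_k$ are uniformly bounded cutoffs with $2^{-j_k}\Lip\psi_k\to0$.
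\end{itemize}
By (a) and Fej\'er's theorem, $A$ is a norm limit of linear combinations of its diagonals $\sum_jD_{j+l}AD_j$. This shows that (b) is preserved by products, so $\BB$ is a $C^*$-algebra. It contains $C(I,\KK)$, where $\KK$ denotes the compact operators.

\begin{lemma}\label{lemma:mult}
Multiplication by a VMO family $b$ belongs to $\BB$. For every weight $w$ as above, $U^w_\tau-U_\tau$ is norm continuous in $\tau$.
\end{lemma}
{\bf Proof.}
Carleson's embedding theorem states that
\begin{equation}\label{carleson}
\sum_{j>J}\|(D_jb)E_{j-1}u\|^2\le C\varepsilon_J^2\|u\|^2,
\end{equation}
where $\varepsilon_J$ is the supremum of the root mean square oscillations of $b$ on cubes of generation at least $J$. The operator $b$ is the sum of $\sum D_jbD_j$, the paraproduct $\sum (D_jb)E_{j-1}$, and the transpose of the paraproduct. The first term commutes with $U_\tau$. By (\ref{carleson}), the other two series converge in norm. This proves (a), and (b) is trivial.

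For the second claim we allow complex $w$, bounded and with ${\rm Re}\,w\ge c>0$, as in [CJS]. Then
\[ |D^w_ju|\le C|D_j(wu)|+C|D_jw|\,|E_{j-1}(wu)|, \]
so $\sum\|D_j^wu\|^2\le C\|u\|^2$ by (\ref{carleson}). Since $\int(D_j^wu)vw=\int(D^w_ju)(D^w_jv)w$, the partial sums of $U^w_\tau$ are uniformly bounded. They are holomorphic in $w$, and Cauchy's estimate gives $\|U^w_\tau-U^{w'}_\tau\|\le C\|w-w'\|_\infty$ for $w'$ near $w$. We may therefore assume that $w$ is smooth. In that case $\|D^w_j-D_j\|\le C2^{-j}$, and the claim follows.
\QED

\begin{lemma}\label{lemma:sum}
Let $A_i$, $i\ge0$, be norm continuous families such that, for some $w$, some $\delta>0$ and all cutoffs $\psi$,
\begin{equation}\label{blocks}
\|D^w_jA_i\|+\|A_iD^w_j\|\le C2^{-\delta|i-j|},\qquad \|[\psi,A_i]\|\le C2^{-i}\Lip\psi .
\end{equation}
Then $A=\sum A_i$ converges strongly and lies in $\BB$. Suppose that along a blow-up with $r_k=2^{-j_k}$ the operators $A_{j_k+i}$ have limit $L_i$, for each $i\in\ZZ$. Then $A$ has limit $\sum L_i$.
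\end{lemma}
{\bf Proof.}
We have $\sum_i\|D_j^wA_iD^w_l\|\le C2^{-\delta|j-l|/2}$. Hence all partial sums are uniformly bounded, and $U^w_\tau AU^w_{-\tau}$ is norm continuous. Now (a) follows from Lemma \ref{lemma:mult}. Against $D^w_j$ we may replace $A$ by $\sum_{|i-j|\le K}A_i$, with an error $O(2^{-\delta K})$. Together with (\ref{haar}) this gives (b). On smooth functions, the series and its adjoint in $L^2(w\,dm)$ converge uniformly in $s$, which gives $\ast$-strong continuity.

Let $u\in C_c(G)$. For large $K$ and $k$, the vector $(1-E^w_{j_k+K})V_ku$ is small because $u$ is uniformly continuous, and $E^w_{j_k-K}V_ku$ is small because $u$ has compact support. So the terms with $|i-j_k|$ large contribute uniformly little to $AV_ku$. The same holds for the adjoint, and the last claim follows.
\QED

We can now define the operators of the calculus. Let $k$ be a distribution on $\RR^{2n}\times\RR$ that is smooth away from $0$ and homogeneous of degree $-Q$ for the parabolic dilations. Write
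\[ k=c\,\delta_0+\sum_{i\in\ZZ}k_i,\qquad k_i(x,t)=2^{iQ}k_0(2^ix,4^it),\qquad k_0\in C_c^\infty,\quad\int k_0=0 . \]
For a chart $U$ and a real function $\phi\in C_c^\infty(U)$, put
\[ \Op(k)=c\,\phi^2+\sum_{i\ge0}A_i,\qquad A_iu(m)=\phi(m)\int k_i(\Theta(m,m'))\,\phi(m')u(m')\,d\mu(m'). \]

\begin{proposition}\label{prop:op}
The operator $\Op(k)$ lies in $\BB$. Along a blow-up at $m$ with dyadic $r_k$, its limit is convolution with $\phi(m)^2k$, where $H_m$ is identified with $\RR^{2n}$ by $dx$.
\end{proposition}
{\bf Proof.}
Choose $w$ with $w\,dm=\mu$ near the support of $\phi$. With respect to $\mu$, the kernel of $A_i$ is $O(2^{iQ})$ and is supported where $d\le C2^{-i}$. By (\ref{stokes}) its Lipschitz constant for $d$ is $O(2^{i(Q+1)})$ in each variable. This gives the commutator estimate in (\ref{blocks}), and the first estimate for $j\ge i$.

By (\ref{jacobian}) we have $A_i1=O(2^{-i})$. Hence $\|A_iu\|\le C\Omega_{C2^{-i}}(u)+C2^{-i}\|u\|$, and likewise for the transpose. With (\ref{haar}) this settles the case $j\le i$. Finally, by Lemma \ref{lemma:blowup} the rescaled function $\Theta$ converges to $gg'^{-1}$, so $A_{j_k+i}$ has limit $\phi(m)^2k_i$.
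\QED

Let $\PSI$ be the $C^*$-algebra generated by $C(I,\KK)$, the VMO families, and all operators $\Op(k)$. If $\theta$ is smooth, $\Op(k)$ is an order zero Heisenberg operator with symbol $\phi^2k$. In that case $\PSI$ contains the algebra $\PSI^0_H$ of [Er], which is obtained by using continuous functions instead of $\VMO$.

\section{A short exact sequence}\label{section:four}

From now on, blow-ups of operators are taken with dyadic $r_k$.

\begin{lemma}\label{lemma:ghost}
Let $A\in\BB$, and suppose that every blow-up has a subsequence along which $A$ has limit $0$. Then $A\in C(I,\KK)$.
\end{lemma}
{\bf Proof.}
We first show that $\|AD_j\|\to0$. Fix $K$. By (\ref{haar}) and the compactness criterion, unit vectors in the range of $D_j$ that are supported in a ball of radius $K2^{-j}$ are precompact along blow-ups. The hypothesis then gives
\[ \sup_{s,m}\|AD_j1_{B(m,K2^{-j})}\|\to0\qquad(j\to\infty). \]
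This remains true for $K=K_j$, if $K_j\to\infty$ slowly enough.

Choose real cutoffs $\psi_a$ with $\sum\psi_a^2=1$ and $\Lip\psi_a\le C2^j/K_j$, supported in balls of radius $K_j2^{-j}$ with bounded overlap. The norm of $\sum\psi_aAD_j\psi_a$ is at most the supremum above. On the other hand, $\sum\psi_aAD_j\psi_a-AD_j$ is the average of $\psi[AD_j,\psi]$ over all choices of signs in $\psi=\sum\pm\psi_a$. This tends to zero by (b) and (\ref{haar}). So $\|AD_j\|\to0$.

It follows that each diagonal of $A$ is the norm limit of its compressions by $E_J$. By (a) the same is true of $A$. For fixed $J$, the unit balls of the ranges of $E_J$, $s\in I$, lie in one compact set, again by (\ref{haar}). Hence $A$ is a norm limit of compressions by finite rank projections that do not depend on $s$. These compressions are norm continuous in $s$.
\QED

Let $\calS(H_m,\omega)$ be the norm closure of the order zero model operators on $L^2(G(H_m,\omega))$, that is, of the convolutions with distributions $k$ as above. Symplectic frames make these algebras into a locally trivial bundle over the space of pairs $(H_m,\omega)$.

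Let $\calC$ be a separable $C^*$-algebra of VMO families that contains $C(I\times M)$ and the components of $\omega$. Each point $p$ of its spectrum $Y$ determines a point $(s,m)$ and a symplectic form $\omega(p)$ on $H_m$. Let $\calS(\calC)$ be the algebra of continuous sections $p\mapsto\sigma(p)\in\calS(H_m,\omega(p))$. Let $\PSI(\calC)$ be defined like $\PSI$, with coefficients in $\calC$. Every element of $\PSI$ lies in some $\PSI(\calC)$.

\begin{proposition}\label{prop:sequence}
There is a short exact sequence
\[ 0\to C(I,\KK)\to\PSI(\calC)\stackrel{\sigma_H}{\longrightarrow}\calS(\calC)\to0, \]
in which $\sigma_H(b)=b$ and $\sigma_H(\Op(k))=\phi^2k$.
\end{proposition}
{\bf Proof.}
Every blow-up has a subsequence along which $b(p)=\lim b^{r_k}(m_k)$ exists for all $b\in\calC$. By the VMO condition, the operator $b$ then has the scalar limit $b(p)$. In particular $p$ is a point of $Y$. The points obtained in this way are dense, because by Lebesgue's differentiation theorem an element of $\calC$ that vanishes at all of them is zero.

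By Proposition \ref{prop:op}, for each generator $A$ there is a section $\sigma_H(A)$ whose value at such a point $p$ is the limit of $A$. For compact operators this section is zero. The property passes to sums, products and adjoints, and $\|\sigma_H(A)\|\le\|A\|$ by density. So $\sigma_H$ extends to a $\ast$-homomorphism with the same property. Its kernel is $C(I,\KK)$ by Lemma \ref{lemma:ghost}. Its range is a closed $C(Y)$-submodule that is dense in every fiber, so it is surjective.
\QED

\section{The main result}\label{section:main}

We return to a single rough contact form $\theta$. Let $b=(b_1,\ldots,b_l)$ be a tuple of VMO functions, and let $Z$ be the essential range of $m\mapsto(m,\omega_m,b(m))$. This is a compact set. If $F(m,\omega,b)\in\calS(H_m,\omega)$ is a continuous section defined near $Z$, then
\begin{equation}\label{symbol}
P_m=F(m,\omega_m,b(m))
\end{equation}
is a symbol, and its norm is ${\rm ess\,sup}\,\|P_m\|$. Symbols of this kind are dense. Thus every $P\in\PSI$ has model operators $P_m$ on $G_m$, defined almost everywhere.

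Suppose that the operators (\ref{symbol}) have essentially bounded inverses, so that $F$ is invertible near $Z$. By the VMO condition, the distance from $(m,\omega^r(m),b^r(m))$ to $Z$ tends to zero uniformly. For small $r$, therefore, $\omega^r$ is a continuous symplectic form on $H$, and the {\em averaged symbol}
\[ P^r_m=F(m,\omega^r(m),b^r(m)) \]
is continuous and invertible. Its homotopy class does not depend on $r$. A general invertible symbol is first replaced by a nearby one of the form (\ref{symbol}). Linear interpolation shows that this choice does not affect the homotopy class.

The construction of [Er] applies to $(H,\omega^r,P^r)$. A complex structure adapted to $\omega^r$ gives the bundle $H^{1,0}$, the class ${\rm Td}(M)={\rm Td}(H^{1,0})$, and the Bargmann-Fock representations $\pi_m$. Let {\em op} be induced by $(v,t)\mapsto(v,-t)$. Then $a(P^r)_m=\pi_m(P^r_m)\pi_m((P^r_m)^{op})^{-1}$ differs from $1$ by a compact operator, and for large $N$ its compression to $V^N$ is a cocycle in $K^1(M)$. We orient $M$ as in [Er], with $\omega^r$ in place of $d\theta$.

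\begin{theorem}\label{thm:main}
Let $\theta$ be a rough contact form on a closed manifold $M$. An operator $P\in\PSI$ is Fredholm on $L^2(M)$ if and only if its model operators have essentially bounded inverses. In that case
\begin{equation}\label{formula}
{\rm Index}\,P=\lim_{r\to0}\ \lim_{N\to\infty}\int_M{\rm Ch}([a(P^r),V^N])\wedge{\rm Td}(M),
\end{equation}
and both limits stabilize.

The same criterion holds for a matrix over $\PSI$ acting between continuous vector bundles. If it is satisfied, the class $[P]\in K_0(M)$ equals the class of a smooth Heisenberg operator, for a smooth contact form, whose hyperplane bundle, Levi form and invertible symbol are homotopic to $(H,\omega^r,P^r)$.
\end{theorem}

\noindent{\bf Remark.}
For smooth $\theta$ and $P$, formula (\ref{formula}) is the main theorem of [Er], where it is also proved for scalar differential operators. It extends to $\PSI^0_H$ by continuity, and we use it in that form. For smooth systems, the main theorem of [BE] expresses $[P]$ in terms of the homotopy class of the symbol. By the last part of Theorem \ref{thm:main}, that formula also holds in the rough case, with $P^r$ as the symbol.
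\vskip 6pt

If $\theta$ is smooth, the theorem covers differential operators of any Heisenberg order $\nu$ with VMO coefficients, since $P(1+\Delta)^{-\nu/2}\in\PSI$ for a sub-Laplacian $\Delta$. If $\theta$ is rough, the horizontal vector fields are merely continuous, and the natural differential operators are those in divergence form. Let $W$ be the completion of $C^1(M,\CC^q)$ in the norm $\|u\|+\|\nabla u\|$. Consider
\[ Pu=\nabla^*(A\nabla u)+A_1\nabla u+\nabla^*(A_2u)+A_3u,\qquad P\colon W\to W^*, \]
where $A$ is a VMO section of ${\rm End}(H^*\otimes\CC^q)$, and $A_1,A_2,A_3$ are bounded. We do not assume that $A$ is coercive. The model operator $P_m=\nabla^*A(m)\nabla$ maps the completion of $C_c^\infty(G_m,\CC^q)$ in the norm $\|\nabla u\|$ to its dual.

\begin{theorem}\label{thm:div}
The operator $P\colon W\to W^*$ is Fredholm if and only if its model operators have essentially bounded inverses. Its index is then that of a smooth operator of the same type, for a smooth contact form, whose data are homotopic to $(H,\omega^r,A^r)$ through data with invertible model operators. For $q=1$, formula (\ref{formula}) holds with $P^r_m=\nabla^*A^r(m)\nabla$.
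\end{theorem}

\noindent{\bf Example: twisted sub-Laplacians.}
The central vector field $T$ of $G_m$ is a combination of commutators of horizontal fields. So for $\beta\in\VMO$ we can choose $A$ such that $P_m=\Delta_m+i\beta(m)T$. Here $\Delta_m$ belongs to a complex structure adapted to $\omega_m$, chosen as a continuous function of $(m,\omega_m)$, and we normalize so that $\pi_m(P_m)=n+2j-\beta(m)$ on ${\rm Sym}^jH^{1,0}$. Then $P$ is Fredholm precisely when the essential range of $\beta$ contains none of the numbers $\pm(n+2j)$, $j\ge0$. For small $r$,
\[ {\rm Index}\,P=\sum_j\int_M{\rm Ch}\left(\frac{n+2j-\beta^r}{n+2j+\beta^r}\right)\wedge{\rm Ch}({\rm Sym}^jH^{1,0})\wedge{\rm Td}(M). \]
For smooth data this is a formula of Epstein and Melrose (see [Er]).

\vskip 6pt
\noindent{\bf Example: a bounded Levi form is not enough.}
Fix $c>0$ with $c\ne1$. On a flat $2$-torus, let $B(x)$ equal $1$ on one strip and $c$ on the complementary strip, with a jump at $x=0$. Choose the periods so that $\int B\,dx\,dy=2\pi$. Let $M$ be the circle bundle with connection form $\theta=dt-a(x)dy$, where $a'=B$ and $a(0)=0$. This form is Lipschitz, and its Levi form has a bounded inverse. With $X=\partial_x$, $Y=\partial_y+a\partial_t$ and a real constant $\beta$, put
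\[ P=-X^2-Y^2+i\beta(XY-YX). \]
The model operators are uniformly invertible unless $\beta$ is an odd integer.

On functions $f(x)e^{it-i\xi y}$ near $x=0$, the equation $Pu=0$ reads
\begin{equation}\label{ode}
-f''+(a-\xi)^2f=\beta Bf .
\end{equation}
Consider this equation on $\RR$, with $B=1$ for $x<0$ and $B=c$ for $x>0$. Its eigenvalues $\beta$ are discrete and depend continuously on $\xi$. For $\xi=0$, the function $xe^{-Bx^2/2}$ is an eigenfunction with $\beta=3$. For $\xi\ne0$ and $\beta=3$, the decaying solution on either half line is $(a-\xi)\exp(-\int_0^x(a-\xi))$. Its logarithmic derivative at $0$ is $\xi-B/\xi$, which differs on the two sides, so $3$ is not an eigenvalue. Hence for small $\xi\ne0$ there is an eigenfunction $f$ whose eigenvalue $\beta$ is not an integer.

For this $\beta$, and a bump function $\phi(x,y)$ at the origin, put
\[ u_k=\phi(x,y)\,f(\sqrt k\,x)\,e^{ikt-i\sqrt k\,\xi y},\qquad k=1,2,\ldots \]
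Then $\|Pu_k\|=O(\sqrt k)\|u_k\|$. Because $[X,Y]=B\partial_t$, we have $\sqrt k\,\|u\|\le C\|u\|_W$ on the $k$-th Fourier mode. Therefore $\|Pu_k\|_{W^*}=O(k^{-1/2})\|u_k\|_W$. The $u_k$ lie in different modes, so $P$ is not Fredholm. Observe that the jump $c-1$ can be as small as we like.

\vskip 6pt
\noindent{\bf Example: bounded coefficients are not enough.}
Now take $c=1$, so that $\theta$ is smooth. Let $P=-X^2-Y^2+i\beta(x)\partial_t$, where $\beta=0$ on the left strip and $\beta=2$ on the right one. Both model operators are invertible. The lowest eigenvalue of $-\partial_x^2+(x-\xi)^2-\beta(x)$ on $\RR$ tends to $\pm1$ as $\xi\to\mp\infty$, so it vanishes for some $\xi$. The corresponding functions $u_k$ satisfy $\|Pu_k\|=O(k^{-1/2})\|\partial_tu_k\|$. Thus $P$ is not Fredholm from the second order Heisenberg Sobolev space to $L^2$.

\section{Proof of the main theorem}\label{section:six}

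We must join $\theta$ to a smooth contact form by an admissible family. Embed $M$ in $\RR^L$, let $\rho$ be the nearest point retraction, and put $\rho_y(m)=\rho(m+y)$. Let $S_s\alpha$ be the average of $\rho_{sy}^*\alpha$ against a smooth, compactly supported probability density in $y$. The homotopy $\rho_{\tau y}$, $0\le\tau\le s$, gives operators $K_s$ with
\[ S_s-1=dK_s+K_sd . \]
For a bounded form $\alpha$, the form $S_s\alpha$ is smooth when $s>0$, and $K_s\alpha$ is an integral over $0<\tau\le s$ of uniformly bounded smooth forms. So $K_s\alpha$ is continuous in $(s,m)$ and of size $O(s)$.

The operator $S_s$ averages over Riemannian balls, which are much larger than the balls in our VMO condition. It respects the Levi form nevertheless, because $d\theta$ is closed.

\begin{lemma}\label{lemma:levi}
As $r\to0$, we have $(S_rd\theta)|_H-\omega^r\to0$ uniformly.
\end{lemma}
{\bf Proof.}
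It is enough to check this along a blow-up. In the notation of the proof of Lemma \ref{lemma:blowup}, we may assume that $F_k$ converges weakly to a bounded form $F_\infty$ on all of $H_m\oplus\RR$. On each ball $F_\infty=d\beta$, where $\beta$ is continuous. We saw that $d(\beta|_{H_m})=\omega_\infty$. The same argument, centered at any point $y$, shows that $d(\beta|_{y+H_m})$ is a constant form $\omega_y$.

Apply Stokes' theorem to the cylinder between a circle of radius $R$ in $H_m$ and its translate by $y$. This gives $R^2|\omega_y-\omega_\infty|\le CR|y|$ for all $R$, so $\omega_y=\omega_\infty$. Hence the horizontal part of $F_\infty$ equals $\omega_\infty$ almost everywhere. Since $(S_{r_k}d\theta)(m_k)$ converges to an average of $F_\infty$, the lemma follows.
\QED

\noindent{\bf Proof of Theorem \ref{thm:main}.}
The Fredholm criterion follows from Proposition \ref{prop:sequence}, with $I$ a point. For the remaining claims we may perturb $P$ in norm, so we assume that its symbol has the form (\ref{symbol}). Fix a small $r>0$. For $0\le s\le r$ put
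\[ \theta_s=\theta+K_sd\theta,\qquad b_s=b^s,\qquad b_0=b . \]
Then $d\theta_s=S_sd\theta=dS_s\theta$. For $r\le s\le2r$, move $\theta_s$ linearly from $\theta_r$ to the smooth form $S_r\theta$, and keep $b_s=b^r$. On this second interval $d\theta_s$ does not change. All the $\theta_s$ are uniformly close to $\theta$, and we identify their kernels with $H$ by orthogonal projection.

We claim that $b_s$ is a VMO family. Only $0<s\le r$ needs an argument. Since $\theta_s-\theta=O(s)$, the two line integrals satisfy $|t_s-t|\le Cs|m-m'|$. Put
\[ \epsilon(R)=\sup_{m,\ R'\le R}\osc(b;m,R'). \]
A ball of radius $R\ge s$ for $\theta_s$ lies in a ball of radius $CR$ for $\theta$, of comparable volume. The mean oscillation of $b^s$ on it is at most $C\epsilon(CR)$. A ball of radius $R\le s$ for $\theta_s$ lies in a ball of radius $C\sqrt{Rs}$ for $\theta$, on which $b^s$ varies by at most $C\sqrt{R/s}\,\epsilon(Cs)$. Both bounds tend to zero with $R$, uniformly in $s$, which proves the claim.

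The same applies to the averages $\omega^s$. By Lemma \ref{lemma:levi}, the Levi form $\omega_s$ of $\theta_s$ differs from $\omega^s$ by a form that is continuous on $[0,r]\times M$ and vanishes at $s=0$. So $\omega_s$ is a VMO family as well. If $r$ is small, $(m,\omega_s,b_s)$ stays in any prescribed neighborhood of $Z$. Thus $\theta_s$ is admissible on $I=[0,2r]$, and $F(m,\omega_s,b_s)$ is an invertible symbol for this family.

By Proposition \ref{prop:sequence} we can lift this symbol, and its inverse, to families of operators. The first lift $\tilde P$ is an adjointable operator on the Hilbert module $C(I,L^2(M))$. Modulo $C(I,\KK)$, it is invertible and commutes with $C(M)$. It is therefore a homotopy of $K$-cycles, and $\tilde P_0$ and $\tilde P_{2r}$ have the same class in $K_0(M)$. In particular they have the same index.

Now $\tilde P_0$ has the same symbol as $P$, so their difference is compact. The operator $\tilde P_{2r}$ has a continuous symbol for the smooth contact form $S_r\theta$, so it lies in the algebra $\PSI^0_H$ of that form. It can be approximated in norm by smooth Heisenberg operators. Its Levi form and symbol are uniformly close to $\omega^r$ and $P^r$, and hence homotopic to them. This argument applies equally to systems. In the scalar case, the theorem of [Er] for $\tilde P_{2r}$ gives (\ref{formula}).
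\QED

\section{Second order operators}\label{section:seven}

To prove Theorem \ref{thm:div} we show that the projection onto the range of $\nabla$ belongs to the calculus. This needs two regularity results. We obtain both by compactness, in the manner of Avellaneda and Lin [AL].

In a chart, let $X_1,\ldots,X_{2n}$ be the frame of $H$ with $X_ix_l=\delta_{il}$. Contracting $\theta\wedge dx_1\wedge\cdots\wedge dx_{2n}$ with $X_i$ gives the product of $\theta$ with a closed smooth form, and this product has a bounded derivative. Hence in $L^2(\mu)$
\begin{equation}\label{div}
X_i^*=-X_i+c_i,\qquad c_i\in L^\infty .
\end{equation}
In particular $\nabla$ is closable, and $W\subset L^2$. By Lemma \ref{lemma:blowup}, along a blow-up the fields $r_kX_i$ converge locally uniformly to a right invariant horizontal frame on $G$. By (\ref{div}) their adjoints converge on test functions. So if rescaled functions and their horizontal gradients converge weakly, the second limit is the horizontal gradient of the first.

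\begin{lemma}\label{lemma:poincare}
We have $\Omega_r(u)\le Cr\|u\|_W$. In particular, the inclusion $W\subset L^2$ is compact.
\end{lemma}
{\bf Proof.}
Let $0<\kappa<1$. We claim that there are $C_\kappa$ and $r_\kappa>0$ such that, for $u\in C^1$, $r\le r_\kappa$ and $m'\in B(m,r)$,
\[ |u^{\kappa r}(m')-u^{\kappa r}(m)|\le\kappa\,\osc(u;m,3r)+C_\kappa r|\nabla u|_{m,3r}. \]
If not, we find a blow-up and functions $u_k$ with $|u_k|_{m_k,3r_k}=1$ and $r_k|\nabla u_k|_{m_k,3r_k}\to0$, for which the left hand side is at least $\kappa$. A weak limit of the $u_k$ has zero horizontal gradient, so it is constant. Both averages converge to this constant, which is a contradiction.

Thus $\osc(u;m,r)$ is at most $|u-u^{\kappa r}|_{m,r}$ plus the right hand side above. Take $L^2$ norms in $m$ and use (\ref{fubini}). With $C$ independent of $\kappa$, we get
\[ \Omega_{r/2}(u)\le C\Omega_{\kappa r}(u)+C\kappa\,\Omega_{3r}(u)+CC_\kappa r\|\nabla u\| . \]
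The number $N=\sup_r\Omega_r(u)/r$ is finite because $u\in C^1$, and it satisfies $N\le8C\kappa N+C'_\kappa\|u\|_W$. Now choose $\kappa$ small.
\QED

Let $\Delta=\sum X_i^*X_i$ act on $L^2(U,\mu)$ with Dirichlet conditions, and let $R_\lambda=(\lambda^2+\Delta)^{-1}$ for $\lambda\ge1$. We use this particular sub-Laplacian because $\Delta x_i=c_i$ is bounded.

\begin{lemma}\label{lemma:regular}
Let $\phi\in C_c^\infty(U)$. There is $\delta>0$ such that, for $r\le1/\lambda$,
\[ \Omega_r(\phi\,\lambda X_iR_\lambda f)\le C(\lambda r)^\delta\|f\| . \]
\end{lemma}
{\bf Proof.}
Put $u=R_\lambda f$, so that $\|\Delta u\|+\lambda\|u\|_W\le C\|f\|$. For $m$ near the support of $\phi$ and small $r$, let
\[ e(m,r)=r^{-1}\min_\ell|u-\ell|_{m,r},\qquad g(m,r)=|\Delta u|_{m,r}+r^{-1}\osc(u;m,r), \]
where $\ell$ runs over the affine functions of $x$. The minimizing $\ell$ has slope at most $Cr^{-1}\osc(u;m,r)$, and so $|\Delta(u-\ell)|_{m,r}\le Cg(m,r)$. Test this equation against $\psi^2(u-\ell)$, with $\psi$ a cutoff. This gives the Caccioppoli inequality
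\begin{equation}\label{cacc}
|\nabla(u-\ell)|_{m,r/2}\le Ce(m,r)+Crg(m,r).
\end{equation}

We claim that there are $\kappa\le1/4$ and $r_0>0$, independent of $u$, such that for $r\le r_0$
\begin{equation}\label{decay}
e(m,\kappa r)\le\tfrac12e(m,r)+Crg(m,r).
\end{equation}
Suppose that for a given $\kappa$ this fails for all $C$ and $r_0$. Since $e(m,\kappa r)\le C_\kappa e(m,r)$, we obtain a blow-up along which $rg/e\to0$ and $e(m,\kappa r)>\frac12e(m,r)$. After rescaling, the functions $(u-\ell)/(re)$ have mean square $1$ on the unit ball, and their Laplacians tend to zero in $L^2$. Apply (\ref{cacc}), and Lemma \ref{lemma:poincare} for their products with a cutoff. This shows that a subsequence converges in $L^2$ on the ball of radius $1/4$.

The limit is annihilated by a sub-Laplacian of $G$. These sub-Laplacians range over a compact family, so their interior estimates are uniform. By Taylor's formula, on the ball of radius $\kappa$ the limit is within $C\kappa^2$ of an affine function of $v$. Thus $\limsup e(m,\kappa r)/e(m,r)\le C\kappa$, with $C$ independent of $\kappa$. For small $\kappa$ this is a contradiction, and (\ref{decay}) follows.

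By Lemma \ref{lemma:poincare}, $\|g(\cdot,r)\|+\lambda\|e(\cdot,r)\|\le C\|f\|$. Take $L^2$ norms in (\ref{decay}) and iterate, starting from $r=r_0/\lambda$. This gives $\lambda\|e(\cdot,r)\|\le C(\lambda r)^\delta\|f\|$. Because $X_i\ell$ is constant, (\ref{cacc}) bounds $\osc(X_iu;m,r/2)$, and the lemma follows from (\ref{fubini}).
\QED

By Lemma \ref{lemma:poincare}, the map $\nabla\colon W\to L^2(M,H^*\otimes\CC^q)$ has closed range and a finite dimensional kernel. Let $\Pi$ be the orthogonal projection onto its range. Let $\Pi_m$ be the orthogonal projection onto the closure of $\nabla C_c^\infty(G_m,\CC^q)$.

\begin{proposition}\label{prop:pi}
The operator $\Pi$ is a matrix over $\PSI$, with model operators $\Pi_m$.
\end{proposition}
{\bf Proof.}
We use the formula of Kerzman and Stein [KS]. If $p$ is a self-adjoint projection in a unital $C^*$-algebra, and $pp'=p'$, $p'p=p$, then
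\begin{equation}\label{ks}
p=p'(1+p'-p'^*)^{-1}.
\end{equation}
For the standard metric on the Heisenberg group, the projection onto gradients is an order zero model operator [FS]. By (\ref{ks}) the projection for any other metric lies in the closure of these operators, and it depends continuously on the metric. So $\Pi_m$ is a continuous function of $(m,\omega_m)$, as in (\ref{symbol}).

In a chart, with adjoints taken for $\mu$ and the frame $X_i$, we have
\[ \phi\nabla R_1\nabla^*\phi=\sum_{i\ge0}A_i,\qquad A_i=\phi\nabla(R_\lambda-R_{2\lambda})\nabla^*\phi=3\lambda^2\phi\nabla R_\lambda R_{2\lambda}\nabla^*\phi,\quad\lambda=2^i . \]
We verify (\ref{blocks}), with $w\,dm=\mu$ near the support of $\phi$. The operators $\lambda^2R_\lambda$, $\lambda\nabla R_\lambda$ and $\nabla R_\lambda\nabla^*$ are contractions. The commutator estimate follows from this and from the identity $[\Delta,\psi]=\nabla^*[\nabla,\psi]+[\nabla^*,\psi]\nabla$.

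Since $A_i$ is self-adjoint, it remains to estimate $D_j^w\phi\lambda\nabla R_\lambda$. For $j\ge i$ we use Lemma \ref{lemma:regular} and (\ref{haar}). For $j\le i$, let $v$ be a unit vector in the range of $D^w_j$, and put $r=2^{-(i+j)/2}$. Glue the local means of $v$ by a partition of unity at scale $r$. This gives $v'$ with $\|v-v'\|\le C(2^jr)^\eta$ and $\|v'\|_W\le C/r$. Integrating by parts with (\ref{div}), we get
\[ |\langle\phi\lambda X_lR_\lambda f,v\rangle|\le C\big((2^jr)^\eta+(\lambda r)^{-1}\big)\|f\|, \]
as required.

Next we find the limit of $\nabla R_\lambda\nabla^*$ along a blow-up in $U$ with $\lambda r_k=c$ fixed. For a test field $f$ on $G$, let $u_k=R_\lambda\nabla^*V_kf$. The pairs $(\lambda u_k,\nabla u_k)$ are bounded. Any weak limit has the form $(cu,\nabla u)$ with $(c^2+\Delta)u=\nabla^*f$ on $G$, and this determines $u$. Moreover
\[ \|\lambda u_k\|^2+\|\nabla u_k\|^2=\langle V_kf,\nabla u_k\rangle\to\langle f,\nabla u\rangle=\|cu\|^2+\|\nabla u\|^2, \]
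so the convergence is strong. By Lemma \ref{lemma:sum}, $\phi\nabla R_1\nabla^*\phi$ lies in $\BB$, and its limit is $\phi(m)^2$ times the projection onto gradients for the metric of the chart. Proposition \ref{prop:sequence} provides a matrix over $\PSI$ with the same limits. The difference is compact by Lemma \ref{lemma:ghost}.

Finally, let $\Pi'$ be the sum of these operators over a cover by charts with $\sum\phi^2=1$. The identity $\phi\nabla u=\nabla(\phi u)-u\nabla\phi$ and the compactness of $W\subset L^2$ show that $\Pi\Pi'=\Pi'$ modulo $\KK$. Together with $\nabla R_1\nabla^*\nabla=\nabla-\nabla R_1$, they also give $\Pi'\Pi=\Pi$ modulo $\KK$. The symbol of $\Pi'$ is a convex combination of projections onto the range of $\Pi_m$. Now apply (\ref{ks}), both in the Calkin algebra and to the symbols.
\QED

\noindent{\bf Proof of Theorem \ref{thm:div}.}
The lower order terms of $P$ are compact by Lemma \ref{lemma:poincare}. The maps $\nabla\colon W\to{\rm Ran}\,\Pi$ and $\nabla^*\colon{\rm Ran}\,\Pi\to W^*$ are Fredholm, with opposite indices. So $P$ is Fredholm if and only if
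\[ P^0=\Pi A\Pi+1-\Pi \]
is Fredholm, and then the two indices agree. By Proposition \ref{prop:pi}, $P^0$ is a matrix over $\PSI$ with model operators $\Pi_mA(m)\Pi_m+1-\Pi_m$. These are uniformly invertible exactly when the $P_m$ are, and they have the form (\ref{symbol}) with $b=A$.

Theorem \ref{thm:main} now gives the Fredholm criterion. It also shows that the index is unchanged if we replace $\theta$ by $S_r\theta$, and $A$ by a smooth approximation of $A^r$. Reversing the first step for these smooth data, we obtain a smooth differential operator with the same index as $P$. For $q=1$, the theorem of [Er] for differential operators gives (\ref{formula}).
\QED

\section*{References}

\def\item{\vskip2.75pt\noindent\hangindent1em}

\item{[AP]} H.\ Abels and C.\ Pfeuffer, {\sl Invariance of the Fredholm index and spectrum of non-smooth pseudodifferential operators}, arXiv:2003.00966.

\item{[AL]} M.\ Avellaneda and F.-H.\ Lin, {\sl Compactness methods in the theory of homogenization}, Comm.\ Pure Appl.\ Math.\ 40 (1987).

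\item{[BE]} P.\ Baum and E.\ van Erp, {\sl $K$-homology and index theory on contact manifolds}, Acta Math.\ 213 (2014).

\item{[BB]} M.\ Bramanti and L.\ Brandolini, {\sl $L^p$ estimates for nonvariational hypoelliptic operators with VMO coefficients}, Trans.\ Amer.\ Math.\ Soc.\ 352 (2000).

\item{[BN]} H.\ Brezis and L.\ Nirenberg, {\sl Degree theory and BMO, I and II}, Selecta Math.\ 1 (1995) and 2 (1996).

\item{[Ch]} M.\ Christ, {\sl A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq.\ Math.\ 60/61 (1990).

\item{[CJS]} R.\ Coifman, P.\ Jones and S.\ Semmes, {\sl Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J.\ Amer.\ Math.\ Soc.\ 2 (1989).

\item{[Er]} E.\ van Erp, {\sl The Atiyah-Singer index formula for subelliptic operators on contact manifolds, Part II}, Ann.\ of Math.\ 171 (2010); arXiv:0804.2492.

\item{[FS]} G.\ B.\ Folland and E.\ M.\ Stein, {\sl Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm.\ Pure Appl.\ Math.\ 27 (1974).

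\item{[GK]} M.\ Goffeng and A.\ Kuzmin, {\sl Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\item{[GE1]} A.\ Gorokhovsky and E.\ van Erp, {\sl The Heisenberg calculus, index theory and cyclic cohomology}, Adv.\ Math.\ 399 (2022).

\item{[GE2]} A.\ Gorokhovsky and E.\ van Erp, {\sl An equivariant index theorem for the Heisenberg calculus}, arXiv:2611.31538.

\item{[IL]} T.\ Iwaniec and A.\ Lutoborski, {\sl Integral estimates for null Lagrangians}, Arch.\ Rational Mech.\ Anal.\ 125 (1993).

\item{[Ka]} G.\ Kasparov, {\sl Coarse pseudo-differential calculus and index theory on manifolds with a tangent Lie structure}, arXiv:2409.19002.

\item{[KS]} N.\ Kerzman and E.\ M.\ Stein, {\sl The Szeg\"o kernel in terms of Cauchy-Fantappi\`e kernels}, Duke Math.\ J.\ 45 (1978).

\item{[LS]} L.\ Lanzani and E.\ M.\ Stein, {\sl The Cauchy-Szeg\"o projection for domains in $\CC^n$ with minimal smoothness}, Duke Math.\ J.\ 166 (2017).

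\item{[Mo]} O.\ Mohsen, {\sl On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.

\item{[RRS]} V.\ Rabinovich, S.\ Roch and B.\ Silbermann, {\sl Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.

\item{[Ro]} J.\ Roe, {\sl Lectures on Coarse Geometry}, Amer.\ Math.\ Soc., 2003.

\item{[Te]} N.\ Teleman, {\sl The index of signature operators on Lipschitz manifolds}, Publ.\ Math.\ IH\'ES 58 (1983).

\item{[Tu]} S.\ T\"ureli, {\sl The ball-box theorem for a class of corank 1 non-differentiable tangent subbundles}, J.\ Dyn.\ Control Syst.\ 24 (2018).

\end{document}
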